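\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\blockdiag}{blockdiag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kl}{\underline{\kappa}}
\newcommand{\ku}{\overline{\kappa}}

\title{Exact robustness of optimal load-side control\\ to unknown damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The load-side controller of Mallada, Zhao and Low restores the frequency of a power network at least cost, subject to inter-area schedules and thermal limits. It converges on every network and for all gains, but each bus needs an estimate $a$ of its damping $D$. The known bound on the estimation error is only sufficient, and it is empty for loads that saturate.

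We find the exact condition. Let $\kappa$ be the slope of a load's response, and put $\alpha=\sqrt{a/\kappa}$ and $\gamma=\sqrt{1+D/\kappa}$. A class of buses gives global convergence on all networks and for all gains if and only if every value of $|\alpha-\gamma|$ in the class is smaller than every value of $\alpha+\gamma$. A strict violation at the optimum causes instability on any topology, for suitable inertias and gains. For saturating loads we prove global convergence under an explicit positive error margin, and we show that any such margin must vanish as the network grows.
\end{abstract}

\section{Introduction}

After a change in supply or demand, a power network has to regain its nominal frequency and its scheduled inter-area transfers without overloading any line. Controllable loads can share this task with generators. A systematic way to coordinate them is to read the swing equations as part of a primal-dual algorithm and to let the controller supply the remaining part \cite{ZTLL,LZC}.

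Mallada, Zhao and Low \cite{MZL} introduced virtual flows to bring line constraints into this scheme. They proved global convergence for all topologies and gains when every bus knows its damping coefficient $D_i$ \cite[Thm.~10]{MZL}. When bus $i$ uses an estimate $a_i$ instead, they proved convergence provided that
\begin{equation}\label{eq:old}
|a_i-D_i-2\kl|<2\sqrt{\kl^2+\kl D_{\min}}\qquad\text{for all } i,
\end{equation}
where $D_{\min}=\min_iD_i$ and $1/\kl$ is a Lipschitz constant of the marginal costs \cite[Thm.~14]{MZL}. Loads with a bounded range have $\kl=0$, and then \eqref{eq:old} is empty. Yet the simulations in \cite{MZL} use such loads, and they suggest that any positive estimate works.

Related work follows three lines. The first extends the \emph{primal-dual design}: to lighter sensing and exponential rates without capacity limits \cite{CZL}, to coupled heat and power systems \cite{Qin}, and to nonsmooth costs \cite{WLCC}. Small damping errors are treated in \cite{CZL} and \cite{Qin}. The latter again obtains \eqref{eq:old}, and reports a loss of stability in simulation when the estimate is very large. The second line gives \emph{decentralized sufficient conditions} for richer bus dynamics \cite{KMDL,PM}. The third uses \emph{time-scale separation}, and shows that classical automatic generation control is stable for all positive bias settings if it is slow enough \cite{SM}. To our knowledge, \eqref{eq:old} is still the best gain-independent guarantee for the controller of \cite{MZL}, and no necessary condition is known.

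\emph{Contributions of this work:} We keep the model and the controller of \cite{MZL} and determine exactly which damping errors they tolerate. Theorem~\ref{thm:main} is a necessary and sufficient condition, boundary cases included, for global convergence on all networks and for all gains. It applies to an arbitrary uncertainty set, needs no Lipschitz assumption, and contains both convergence theorems of \cite{MZL}. For instance, identical buses with quadratic costs tolerate every positive estimate, and different quadratic costs can be tuned to tolerate any bounded uncertainty in $D_i$ (Corollary~\ref{cor:ranges}).

The condition is not forced by a special topology. If it fails strictly at the optimum of a given network, that network is unstable for some inertias and gains (Theorem~\ref{thm:unstable}). In particular, positivity of the estimates is not enough. For saturating loads we then prove global convergence under a positive error margin that does not depend on the inertias or gains (Theorem~\ref{thm:sat}), and we show that the margin has to depend on the number of buses (Theorem~\ref{thm:star}).

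Our Lyapunov function is the one in \cite{FP,MZL}, with a relative weight on its physical part. Weighting the ports of a two-port in this way is classical and is associated with Llewellyn's criterion \cite{Llew}. Converse passivity theorems \cite{KvdS} obtain necessity from arbitrary passive environments. The difficulty here is that the environment must be a power network together with a controller that shares its Laplacian. Theorem~\ref{thm:sat} combines an argument in the spirit of Zames and Falb \cite{ZF} with a Hankel operator estimate from \cite{GCP}.

\section{Preliminaries}

We write $\iota=\sqrt{-1}$, $\one$ for a vector of ones, and $|\cdot|$ for the Euclidean norm. For $\rho\ge0$, the $e$th entry of $[x]^+_\rho$ is $x_e$ if $x_e>0$ or $\rho_e>0$, and zero otherwise. We use Barbalat's lemma \cite{Khalil} in this form: if a function has a finite limit as $t\to\infty$ and its derivative is Lipschitz, then the derivative tends to zero.

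\subsection{Network Model}

The network is a connected graph on the buses $\N=\{1,\dots,n\}$, $n\ge2$. It has incidence matrix $C$, a positive diagonal matrix $B$ of line susceptances, and Laplacian $L=CBC^T$. The frequency deviations $\omega$ and line flows $P$ obey
\begin{equation}\label{eq:swing}
M\dot\omega=P^{in}-d-D\omega-CP,\qquad \dot P=BC^T\omega .
\end{equation}
Here $P^{in}$ is a constant injection, $d$ is the controllable load, and $D=\diag(D_i)\succ0$. The matrix $M=\diag(M_i)$ has $M_i>0$ at generator buses and $M_i=0$ at load buses.

Flows come from phase angles, so we take $P$ in the range of $BC^T$, on which $C$ is injective. Any other initial flow only adds a constant circulation that does not affect the dynamics.

\subsection{Operational Constraints}

The buses are partitioned into control areas, whose indicator vectors are the rows of a matrix $E$. The inter-area schedules and the thermal limits are
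\begin{equation}\label{eq:constraints}
ECP=\hat P,\qquad \underline P\le P\le\overline P .
\end{equation}

\section{Optimal load-side control}

Let $c_i(d_i)$ be the disutility of load $i$. The desired steady state has $\omega=0$ and solves the following problem.

\begin{problem}[OLC]
Minimize $\sum_ic_i(d_i)$ over $d$ and $P=BC^T\theta$, subject to $P^{in}-d=CP$ and \eqref{eq:constraints}.
\end{problem}

The two basic assumptions of \cite{MZL} are in force throughout.

\begin{assumption}\label{as:cost}
Each $c_i$ is $C^2$ on an open interval $\mathcal D_i$, satisfies $\inf c_i''>0$, and tends to $+\infty$ at any finite endpoint of $\mathcal D_i$.
\end{assumption}

\begin{assumption}\label{as:feas}
OLC has a feasible point with $d_i\in\mathcal D_i$ for all $i$.
\end{assumption}

The \emph{response} $h_i=(c_i')^{-1}$ is then a $C^1$ map of $\R$ onto $\mathcal D_i$, with a positive and bounded slope $h_i'$. The controller of \cite[Secs.~III and V]{MZL} is
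\begin{subequations}\label{eq:control}
\begin{align}
T\dot\lambda&=M\dot\omega+A\omega+CP-L\phi,\label{eq:lambda}\\
\dot\phi&=X\big(L\lambda-LE^T\pi-CB(\rho^+-\rho^-)\big),\label{eq:phi}\\
\dot\pi&=Z^\pi(EL\phi-\hat P),\label{eq:pi}\\
\dot\rho^+&=Z^+[BC^T\phi-\overline P]^+_{\rho^+},\qquad
\dot\rho^-=Z^-[\underline P-BC^T\phi]^+_{\rho^-},\\
d_i&=h_i(\lambda_i+\omega_i).
\end{align}
\end{subequations}
The matrix $A=\diag(a_i)\succ0$ holds the damping estimates, and $BC^T\phi$ is the vector of virtual flows. We call the positive diagonal matrices $T,X,Z^\pi,Z^\pm$ the \emph{gains}. With $\delta_i=a_i-D_i$ and $\Delta=\diag(\delta_i)$, equation \eqref{eq:lambda} becomes
\begin{equation}\label{eq:lambda2}
T\dot\lambda=P^{in}-d+\Delta\omega-L\phi .
\end{equation}

The state $z$ consists of the generator frequencies, $P$, $\lambda$, $\phi$, $\pi$ and $\rho^\pm\ge0$. At a load bus, \eqref{eq:swing} defines $\omega_i$ as a $C^1$, globally Lipschitz function of $z$. The closed loop is therefore a globally Lipschitz vector field projected on a polyhedron. Such a system has a unique absolutely continuous solution on $[0,\infty)$ from each initial state \cite[Ch.~2]{NZ}. The lemmas of this paper are proved in the Appendix.

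\begin{lemma}[Optimality, cf.\ \cite{MZL}]\label{lem:opt}
Equilibria exist, and they do not depend on the estimates, inertias or gains. At each of them $\omega^*=0$, $P^*=BC^T\phi^*$, $\lambda_i^*=c_i'(d_i^*)$, and $(d^*,P^*)$ is the unique solution of OLC.
\end{lemma}

We call the closed loop \emph{globally convergent} if every equilibrium is Lyapunov stable and every solution converges to an equilibrium. By Lemma~\ref{lem:opt}, the limit then has nominal frequency and optimal loads, and its physical flows satisfy \eqref{eq:constraints}.

\section{Convergence under uncertainty}

We describe what is known about the buses by a nonempty set $\U\subset(0,\infty)^3$. A closed loop is \emph{of class $\U$} if
\[
(a_i,D_i,h_i'(y))\in\U\qquad\text{for all } i\in\N,\ y\in\R .
\]
Its topology, susceptances, inertias, injections, constraints and gains are arbitrary, subject to Assumption~\ref{as:feas}. For $p=(a,D,\kappa)\in\U$ define
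\[
\alpha_p=\sqrt{\frac a\kappa},\qquad \gamma_p=\sqrt{1+\frac D\kappa},\qquad
Y_p=\begin{bmatrix}\kappa+D&\kappa\\ \kappa+D-a&\kappa\end{bmatrix}
=\kappa\begin{bmatrix}\gamma_p^2&1\\ \gamma_p^2-\alpha_p^2&1\end{bmatrix}.
\]

Fix an equilibrium and let a tilde denote the deviation from it. The physical energy and the controller energy are
\begin{align*}
U_{\rm ph}&=\tfrac12\big(\omega^TM\omega+\tilde P^TB^{-1}\tilde P\big),\\
U_{\rm c}&=\tfrac12\Big(\tilde\lambda^TT\tilde\lambda+\tilde\phi^TX^{-1}\tilde\phi+\tilde\pi^T(Z^\pi)^{-1}\tilde\pi+\sum_\pm\tilde\rho^{\pm T}(Z^\pm)^{-1}\tilde\rho^\pm\Big).
\end{align*}
For $\sigma>0$ put $V_\sigma=\sigma^2U_{\rm ph}+U_{\rm c}$. The Lyapunov function of \cite{MZL} is $V_1$. The next two lemmas serve for sufficiency and the third for necessity.

\begin{lemma}[Energy balance]\label{lem:energy}
For almost every $t$,
\[
\dot U_{\rm ph}=-\omega^T(\tilde d+D\omega),\qquad \dot U_{\rm c}\le-\tilde\lambda^T(\tilde d-\Delta\omega).
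\]
\end{lemma}

\begin{lemma}[Convergence criterion]\label{lem:conv}
A bounded solution along which $\omega$ and $\tilde\lambda$ are square integrable converges to an equilibrium.
\end{lemma}

\begin{lemma}[Two-bus determinant]\label{lem:det}
For $2\times2$ matrices $Y_1,Y_2$ and $\Gamma=\diag(u,v)$, let $\tau(Y_1,Y_2)=\tr\big((\adj Y_2)\Gamma(\adj Y_1)\Gamma\big)$. Then for all complex $w$,
\begin{equation}\label{eq:det}
\det\begin{bmatrix}Y_1&w\Gamma\\ w\Gamma&Y_2\end{bmatrix}=\det Y_1\det Y_2-w^2\tau(Y_1,Y_2)+w^4u^2v^2 .
\end{equation}
Suppose that $Y_1,Y_2$ are the matrices of two triples $(a_i,D_i,\kappa_i)$, and let $\varepsilon=\pm1$. On the curve
\begin{equation}\label{eq:curve}
uv=\varepsilon\kappa_1\kappa_2\alpha_1\alpha_2,\qquad u>0,
\end{equation}
we have $\det Y_1\det Y_2=u^2v^2$ and
\begin{equation}\label{eq:square}
\frac{\tau(Y_1,Y_2)+2u^2v^2}{\kappa_1\kappa_2}=(u-\varepsilon\gamma_1\gamma_2v)^2+uv\big[(\gamma_1+\varepsilon\gamma_2)^2-(\alpha_1-\varepsilon\alpha_2)^2\big].
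\end{equation}
\end{lemma}

\begin{theorem}[Exact condition for global convergence]\label{thm:main}
Every closed loop of class $\U$ is globally convergent if and only if
\begin{equation}\label{eq:quad}
|\alpha_p-\gamma_p|<\alpha_q+\gamma_q\qquad\text{for all } p,q\in\U .
\end{equation}
If \eqref{eq:quad} fails, there is a four-bus ring of class $\U$, with identical lines and identical inertias, that has a periodic solution with nonconstant frequencies.
\end{theorem}

Condition \eqref{eq:quad} says that $\alpha_p,\gamma_p,\alpha_q,\gamma_q$ are always the side lengths of a nondegenerate quadrilateral.

\begin{IEEEproof}
There are four steps.

\noindent\textbf{Step 1:} Under \eqref{eq:quad}, one weight $\sigma_0$ gives stability and boundedness.

\noindent\textbf{Step 2:} A second weight, chosen for the solution at hand, gives convergence.

\noindent\textbf{Step 3:} If \eqref{eq:quad} fails, the determinant \eqref{eq:det} vanishes at $w=\iota$ for some real $u,v$.

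\noindent\textbf{Step 4:} A ring with two control areas realizes these values of $u$ and $v$.

\medskip
\textbf{Proof of step 1:} By the mean value theorem, $\tilde d_i=\kappa_i(\omega_i+\tilde\lambda_i)$, where $\kappa_i=\kappa_i(t)$ is the value of $h_i'$ at a point between $\lambda_i^*$ and $\lambda_i+\omega_i$. The triple $p_i=(a_i,D_i,\kappa_i)$ lies in $\U$, and Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:Vdot}
\dot V_\sigma\le-\sum_iQ_{p_i}^\sigma(\omega_i,\tilde\lambda_i),\qquad
Q_p^\sigma(x,y)=\kappa\big[\sigma^2\gamma_p^2x^2+(\sigma^2+\gamma_p^2-\alpha_p^2)xy+y^2\big].
\end{equation}
The form $Q^\sigma_p$ is positive semidefinite if and only if $|\sigma^2+\gamma_p^2-\alpha_p^2|\le2\sigma\gamma_p$. This is equivalent to the triangle inequalities
\begin{equation}\label{eq:triangle}
|\alpha_p-\gamma_p|\le\sigma\le\alpha_p+\gamma_p .
\end{equation}
The form is positive definite if and only if both inequalities are strict.

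Let $\sigma_0=\inf_{q\in\U}(\alpha_q+\gamma_q)\ge1$. By \eqref{eq:quad}, $\sigma_0$ satisfies \eqref{eq:triangle} for every $p\in\U$, so $V_{\sigma_0}$ is nonincreasing. Hence every equilibrium is stable and every solution is bounded.

\medskip
\textbf{Proof of step 2:} Fix a solution. It is bounded and the $h_i'$ are continuous, so the triples $p_i(t)$ stay in a compact subset $\U_0$ of $\U$. By \eqref{eq:quad} there is a $\sigma_1$ with
\[
\max_{p\in\U_0}|\alpha_p-\gamma_p|<\sigma_1<\min_{q\in\U_0}(\alpha_q+\gamma_q).
\]
The forms $Q^{\sigma_1}_p$, $p\in\U_0$, are uniformly positive definite. Integrating \eqref{eq:Vdot} shows that $\omega$ and $\tilde\lambda$ are square integrable, and Lemma~\ref{lem:conv} gives convergence.

\medskip
\textbf{Proof of step 3:} Suppose that \eqref{eq:quad} fails for a pair of triples, labelled $1$ and $2$. Then either $\alpha_1-\alpha_2\ge\gamma_1+\gamma_2$, and we set $\varepsilon=1$, or $\gamma_1-\gamma_2\ge\alpha_1+\alpha_2$, and we set $\varepsilon=-1$. In both cases the last term of \eqref{eq:square} is a nonpositive constant along the curve \eqref{eq:curve}. The quantity $u-\varepsilon\gamma_1\gamma_2v$ increases from $-\infty$ to $+\infty$ along that curve. So \eqref{eq:square} vanishes at some point $(u,v)$ of the curve. By \eqref{eq:det} there is a nonzero complex vector with
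\begin{equation}\label{eq:null}
\begin{bmatrix}Y_1&\iota\Gamma\\ \iota\Gamma&Y_2\end{bmatrix}(\hat\omega_1,\hat\lambda_1,\hat\omega_2,\hat\lambda_2)^T=0 .
\end{equation}
Here $\hat\omega\neq0$, since otherwise the first and third rows give $\hat\lambda=0$.

\medskip
\textbf{Proof of step 4:} Take the ring $1,2,2',1'$ with areas $\{1,2\}$ and $\{1',2'\}$. Buses $i$ and $i'$ have parameters $a_i,D_i$ and cost $d^2/(2\kappa_i)$. Let $P^{in}=0$, $\hat P=0$, $\overline P=-\underline P=\one$, $Z^\pm=I$, and
\[
B=uI,\quad M=3uI,\quad T=(16|v|-v)I,\quad X=\chi I,\quad Z^\pi=\zeta I,
\]
where $\chi=|v|/u^2$ and $\zeta>0$ is defined by $1-8\zeta|v|=2/(8-\varepsilon)$.

We look for a solution with $\rho^\pm=0$ that is proportional to $e^{\iota t}$ and changes sign when the two areas are exchanged. Hats denote its amplitudes in the first area. On such vectors $L$ acts as $L_o=u(3I-J)$, where $J=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Equations \eqref{eq:phi} and \eqref{eq:pi} read
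\[
\iota\hat\phi=\chi L_o(\hat\lambda-\hat\pi\one),\qquad \iota\hat\pi=\zeta\one^TL_o\hat\phi .
\]
They are solved by $L_o\hat\phi=-\iota G_o\hat\lambda$, where $G_o=\chi L_o(I-\chi\zeta L_o\one\one^TL_o)^{-1}L_o$. The eigenvalue of $G_o$ on $(1,-1)$ is $16|v|$. On $(1,1)$ it is $4|v|/(1-8\zeta|v|)=16|v|-2v$. Therefore
\[
3uI-L_o=uJ,\qquad (16|v|-v)I-G_o=vJ .
\]
With $P=BC^T\omega/\iota$, these two identities turn \eqref{eq:swing} and \eqref{eq:lambda2} into \eqref{eq:null}. Take the real part of the resulting solution and scale it so that the thermal limits stay slack. This is the required periodic solution.
\end{IEEEproof}

\begin{remark}
By \eqref{eq:triangle}, $Q^1_p$ is positive definite exactly when $|\alpha_p-\gamma_p|<1$, that is, when $(a-D)^2<4\kappa a$. This holds for every $\kappa>0$ if $a=D$. It also follows from \eqref{eq:old}, which can be written as $\delta_i^2<4\kl(D_{\min}+\delta_i)$. Since $\alpha_q+\gamma_q>1$, Theorem~\ref{thm:main} contains Theorems 10 and 14 of \cite{MZL}.
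\end{remark}

\begin{corollary}[Explicit ranges]\label{cor:ranges}
(i) Let $\U=\{a\}\times\{D\}\times[\kl,\ku]$ and $r=\sqrt{\kl/\ku}$. Every closed loop of class $\U$ is globally convergent if and only if
\begin{equation}\label{eq:range}
\frac{\sqrt{D+\kl}-r\sqrt{D+\ku}}{1+r}<\sqrt a<\frac{\sqrt{D+\kl}+r\sqrt{D+\ku}}{1-r}.
\end{equation}
For $r=1$ this is read as $0<a<\infty$.

(ii) Let the costs be quadratic, with $c_i''=1/\kappa_i$, and let $a_i=\beta\kappa_i$ for a common $\beta>0$. The closed loop is globally convergent whenever $0<D_i\le4(\beta+\sqrt\beta)\kappa_i$ for all $i$.
\end{corollary}

\begin{IEEEproof}
(i) Let $p$ and $q$ be the triples with slopes $\kl$ and $\ku$. For this pair, \eqref{eq:quad} reads
\begin{equation}\label{eq:range2}
\big|\sqrt a-\sqrt{D+\kl}\big|<r\big(\sqrt a+\sqrt{D+\ku}\big),
\end{equation}
which is \eqref{eq:range}. Conversely, assume \eqref{eq:range2}. Since $\alpha_q+\gamma_q\le\alpha_p+\gamma_p$, a weight $\sigma$ slightly below $\alpha_q+\gamma_q$ makes both $Q^\sigma_p$ and $Q^\sigma_q$ positive definite. The form is affine in $\kappa$ for fixed $a,D,\sigma$. So \eqref{eq:triangle} holds strictly on all of $\U$, and \eqref{eq:quad} follows.

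(ii) Here $\alpha_i=\sqrt\beta$ and $1<\gamma_i\le1+2\sqrt\beta$. Hence $|\alpha_i-\gamma_i|\le1+\sqrt\beta<\alpha_j+\gamma_j$.
\end{IEEEproof}

In the setting of (i), condition \eqref{eq:old} is \eqref{eq:range2} with the right side replaced by the smaller number $\sqrt{\kl}$. It is thus conservative for every finite $\ku$, and it becomes sharp as $\ku\to\infty$. In the setting of (ii), the earlier condition requires $|\alpha_i-\gamma_i|<1$. With it, one estimate can cover all $D_i\in(0,\overline D]$ only if $\overline D<8\kappa_i$, whereas (ii) covers every finite $\overline D$.

\section{Instability on a given network}

We now show that the topology, susceptances, areas and costs can all be prescribed in the necessity statement. The mechanism is an exchange between the two energies. For a triple $p$ with slope $\kappa$, let $y=-\gamma_p(\gamma_p\mp\alpha_p)x$ and $(f_1,f_2)^T=Y_p(x,y)^T$. Substitution gives
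\begin{equation}\label{eq:exchange}
xf_1=\pm\kappa\alpha_p\gamma_px^2,\qquad yf_2=\mp\kappa\alpha_p\gamma_p(\gamma_p\mp\alpha_p)^2x^2 .
\end{equation}
By Lemma~\ref{lem:energy}, a bus can therefore turn one unit of physical energy into $(\alpha_p-\gamma_p)^2$ units of controller energy. It can also turn $(\alpha_p+\gamma_p)^2$ units of controller energy into one physical unit. Two buses that strictly violate \eqref{eq:quad} gain energy on the round trip. The next lemma concentrates an oscillation on these two buses.

\begin{lemma}[Mode placement]\label{lem:mode}
Let $G$ be a symmetric positive semidefinite matrix whose kernel is spanned by $\one$. Let $x\in\R^n$ be supported on $\{1,2\}$, with $x_1x_2\neq0$ and $G_{12}x_1x_2\ge0$. Then there are vectors arbitrarily close to $x$ that span $\ker(W-G)$ for some positive diagonal matrix $W$.
\end{lemma}

\begin{theorem}[Instability on every topology]\label{thm:unstable}
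Fix the graph, susceptances, constraints, injections, costs, $D$ and $A$. Consider an equilibrium at which each thermal limit is slack or has a positive multiplier. Give bus $i$ the triple $(a_i,D_i,\kappa_i)$ with $\kappa_i=h_i'(\lambda_i^*)$. Suppose that two buses, labelled $1$ and $2$, satisfy
\[
|\alpha_1-\gamma_1|>\alpha_2+\gamma_2 .
\]
Then there are inertias $M_i>0$ and gains for which the linearization has an eigenvalue with positive real part. In particular, the equilibrium is unstable.
\end{theorem}

\begin{IEEEproof}
Set the multipliers of the slack limits to zero. Near the equilibrium, the other variables obey a $C^1$ differential equation. Its Jacobian is continuous in $Z^\pi,Z^\pm$ and is block triangular when these gains vanish. It is therefore enough to find an unstable eigenvalue with $\pi$ and $\rho^\pm$ frozen, and then to take $Z^\pi,Z^\pm$ small.

Put $G=LXL$ and $K=\diag(\kappa_i)$. After eliminating $P$ and $\phi$, we need a zero of $\det F(s)$ with $\re s>0$, where
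\[
F(s)=\mathbf Y+\blockdiag\big(sM+L/s,\ sT+G/s\big),\qquad
\mathbf Y=\begin{bmatrix}K+D&K\\K+D-A&K\end{bmatrix}.
\]
If buses $1$ and $2$ are not adjacent, take $X=I$. If they are, increase $X_{11}$ until $G_{12}<0$. This is possible because $X_{11}$ enters $G_{12}$ with coefficient $L_{11}L_{12}<0$.

\medskip
\textbf{Case 1: the buses are adjacent and $\alpha_1>\gamma_1$.} Given $u,v>0$, put $\Omega=|L_{12}|/u$ and multiply $X$ by a scalar so that $G_{12}=-v\Omega$. For $i=1,2$ let $M_i=L_{ii}/\Omega^2$ and $T_{ii}=G_{ii}/\Omega^2$. At $s=\Omega(\sin\vartheta+\iota\cos\vartheta)$, the principal submatrix of $F(s)$ on buses $1,2$ is the matrix in \eqref{eq:det}, with $w=\iota e^{\iota\vartheta}$ and with $Y_i$ replaced by
\[
Y_i^\vartheta=Y_i+2\sin\vartheta\,\diag\big(uL_{ii}/|L_{12}|,\ vG_{ii}/|G_{12}|\big).
\]
The ratios $G_{ii}/|G_{12}|$ do not depend on $u,v$. By \eqref{eq:det}, the corresponding minor vanishes if
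\begin{equation}\label{eq:ift}
\det Y_1^\vartheta\det Y_2^\vartheta=u^2v^2,\qquad \tau(Y_1^\vartheta,Y_2^\vartheta)+2u^2v^2\cos2\vartheta=0 .
\end{equation}

At $\vartheta=0$ the first equation defines the curve \eqref{eq:curve} with $\varepsilon=1$, and its gradient there is nonzero. Since $\alpha_1-\alpha_2>\gamma_1+\gamma_2$, formula \eqref{eq:square} shows that the second equation has a simple root along this curve. By the implicit function theorem, \eqref{eq:ift} has a solution $u,v>0$ for some small $\vartheta>0$. For these parameters the minor, a nonzero rational function of $s$, has a zero with $\re s>0$.

At all other buses let $M_i=T_{ii}=\mu$, and divide their rows of $F(s)$ by $\mu s$. As $\mu\to\infty$, the determinant tends to the minor, locally uniformly on $\re s>0$. Hurwitz's theorem gives the required zero for large $\mu$.

\medskip
\textbf{Case 2: the buses are not adjacent, or $\alpha_1<\gamma_1$.} Define $x,y\in\R^n$, supported on $\{1,2\}$, by
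\[
x_i^2=\frac1{\kappa_i\alpha_i\gamma_i},\qquad y_1=-\gamma_1(\gamma_1-\alpha_1)x_1,\qquad y_2=-\gamma_2(\gamma_2+\alpha_2)x_2 .
\]
Choose the sign of $x_1x_2$ so that $L_{12}x_1x_2\ge0$ and $G_{12}y_1y_2\ge0$. For nonadjacent buses this is possible because $L_{12}=0$. For adjacent buses $y_1y_2$ has the sign of $x_1x_2$, and the negative sign works.

Let $S=\blockdiag(x,y)\in\R^{2n\times2}$ and $R=S^T\mathbf YS$. By \eqref{eq:exchange},
\[
R_{11}+R_{12}=0,\qquad R_{21}+R_{22}=(\alpha_2+\gamma_2)^2-(\alpha_1-\gamma_1)^2<0 .
\]
As $R_{11}>0$, we get $\det R=R_{11}(R_{21}+R_{22})<0$. By Lemma~\ref{lem:mode} we may perturb $x$ and $y$, keeping $\det R<0$, so that they span $\ker(W-L)$ and $\ker(W'-G)$ for positive diagonal $W,W'$.

Set $M=W/\epsilon^2$, $T=W'/\epsilon^2$ and $s=\epsilon(\iota+\epsilon w)$. As $\epsilon\downarrow0$, locally uniformly in $w$,
\[
sF(s)=\blockdiag(L-W,G-W')+\iota\epsilon\big(\mathbf Y+2w\blockdiag(W,W')\big)+O(\epsilon^2).
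\]
The leading matrix is symmetric, and its kernel is the range of $S$. Expanding in an orthonormal basis of its eigenvectors, we see that $\epsilon^{-2}\det(sF(s))$ tends to a nonzero multiple of
\[
\det\big(R+2w\diag(x^TWx,\ y^TW'y)\big).
\]
This quadratic is negative at $w=0$ and has a positive leading coefficient, so it has a positive root. For small $\epsilon$, Hurwitz's theorem gives a zero of $\det F$ with $\re s=\epsilon^2\re w>0$.
\end{IEEEproof}

\section{Saturating loads}

A load with a bounded range has $\inf h_i'=0$. If $a\ne D$, then $|\alpha-\gamma|\to\infty$ as $\kappa\to0$, so \eqref{eq:quad} fails. No nonzero error can therefore be tolerated uniformly.

\begin{remark}\label{rem:sat}
This already happens on a fixed network with identical buses. Suppose that there are at least two areas, and that some flow $P^*$ satisfies \eqref{eq:constraints} with all limits slack. Let all buses share $a\neq D$ and a bounded response $h$. Any $\pi^*$ gives an equilibrium with $\lambda^*=E^T\pi^*$ and $\rho^{\pm*}=0$, for the injections $P_i^{in}=h(\lambda_i^*)+(CP^*)_i$. Fix $\pi_2^*$ and choose $\pi_1^*$ with $h'(\pi_1^*)$ small. Then Theorem~\ref{thm:unstable} applies.
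\end{remark}

A positive margin does exist once the optimum and the number of buses are given. Let $\tilde h_i(y)=h_i(\lambda_i^*+y)-d_i^*$ and
\[
\Lambda=\sup\big\{|\tilde h_j(\pm y)|/|\tilde h_i(y)|:\ i,j\in\N,\ y\ne0\big\}.
\]
If every $\mathcal D_i$ is bounded, then $\Lambda<\infty$, because each ratio is continuous and has finite limits at $0$ and $\pm\infty$. If the buses share an even cost and $d^*=0$, then $\Lambda=1$.

\begin{lemma}[Peak gain of the swing dynamics]\label{lem:gain}
The linear system \eqref{eq:swing} with input $-\tilde d$ and output $\omega$ is exponentially stable. Let $\mu_{ij}$ be the $L^1$ norm of entry $(i,j)$ of its impulse response, plus the modulus of the direct feedthrough in that entry. Every row sum and column sum of $(\mu_{ij})$ is at most $2n^{3/2}/D_{\min}$.
\end{lemma}

\begin{theorem}[Global convergence with saturating loads]\label{thm:sat}
Suppose that $\Lambda<\infty$ and
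\begin{equation}\label{eq:margin}
|a_i-D_i|<\frac{D_{\min}}{2(1+\Lambda)\,n^{3/2}}\qquad\text{for all } i .
\end{equation}
Then the closed loop is globally convergent, for all inertias and gains.
\end{theorem}

\begin{IEEEproof}
Put $y_i=\omega_i+\tilde\lambda_i$ and $e_i=y_i\tilde h_i(y_i)\ge0$. Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:V1}
\dot V_1\le-\sum_ie_i-\omega^TA\omega+y^T\Delta\omega .
\end{equation}
For any times $t,t'$ we have
\[
|y_i(t)|\,|\tilde d_j(t')|\le\Lambda e_i(t)+e_j(t').
\]
Indeed, if $|y_j(t')|\le|y_i(t)|$, the first term bounds the left side by monotonicity of $\tilde h_j$. Otherwise the second term does.

Let $\omega^0$ be the response of \eqref{eq:swing} to its initial state when $\tilde d=0$. Then $\omega-\omega^0$ is the convolution of the impulse response with $-\tilde d$. The last inequality, Fubini's theorem and Lemma~\ref{lem:gain} yield
\[
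\int_0^t\sum_i|y_i||\omega_i-\omega_i^0|\le\sum_{i,j}\mu_{ij}\int_0^t(\Lambda e_i+e_j)\le\frac{2(1+\Lambda)n^{3/2}}{D_{\min}}\int_0^t\sum_ie_i .
\]
Since $y$ is a Lipschitz function of the state, $|y|$ is at most a constant times $\sqrt{V_1}$. By exponential stability, $\int_0^\infty|\omega^0|$ is at most a constant times $\sqrt{V_1(0)}$. So \eqref{eq:margin} and \eqref{eq:V1} give constants $\eta,k>0$, independent of the solution, with
\[
V_1(t)+\int_0^t\Big(\eta\sum_ie_i+\omega^TA\omega\Big)\le V_1(0)+k\Big(V_1(0)\max_{[0,t]}V_1\Big)^{1/2}.
\]
Hence $V_1(t)\le(1+k)^2V_1(0)$, which proves stability and boundedness. It follows also that $e_i$ and $|\omega|^2$ are integrable. Along a bounded solution, $e_i$ is at least a positive multiple of $y_i^2$. Thus $\tilde\lambda=y-\omega$ is square integrable, and Lemma~\ref{lem:conv} applies.
\end{IEEEproof}

Remark~\ref{rem:sat} shows that the margin must depend on the optimum. It must also depend on $n$, even when $\Lambda=1$.

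\begin{theorem}[Large oscillations]\label{thm:star}
Let $n\ge6$ buses share $a$, $D$ and an even cost with domain $(-\bar d,\bar d)$, $\bar d<\infty$. Suppose that
\[
|a-D|>\frac{4D}{\sqrt{n-1}-1}.
\]
Then the star network with one area, $P^{in}=0$ and $\hat P=0$ has a nonconstant periodic solution, for suitable susceptances, inertias, gains and thermal limits.
\end{theorem}

Here $d^*=0$, and the linearization at the optimum is globally convergent by Corollary~\ref{cor:ranges}(i). The oscillation is a purely nonlinear effect.

\begin{IEEEproof}
Let $m=n-1$, $\delta=a-D$ and $\varepsilon=-\sign\delta$. We seek a solution in which all leaves move together. Index $1$ refers to the hub and index $2$ to a leaf. Give each line the susceptance $b=D/\sqrt m$, and let $M_1=D(\sqrt m+2\varepsilon)>0$ and $M_2=b$. Call a periodic function \emph{antiperiodic} if its Fourier series contains only $\cos kt$ and $\sin kt$ with $k$ odd. Norms are taken over one period. An antiperiodic input $d=(d_1,d_2)\in L^2$ has a unique antiperiodic response $\omega$ under \eqref{eq:swing}. Put $r=\delta\omega-d$.

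\medskip
\textbf{Step 1: the response to a square wave.} The input $(1,-1)e^{\iota t}$ has response $-we^{\iota t}/D$, where
\[
(1+2\iota\varepsilon)w_1+\iota\sqrt m\,w_2=1,\qquad \iota w_1/\sqrt m+w_2=-1 .
\]
Thus $\re w_1=(1+\varepsilon\sqrt m)/4$ and $\re w_2=-(3+\varepsilon/\sqrt m)/4$. For the input $d^0=\bar d\,(1,-1)\sign(\cos t)$, the coefficients of $\cos t$ in $r_1$ and $r_2$ are therefore positive multiples of
\[
\frac{|\delta|(\sqrt m+\varepsilon)}{4D}-1\qquad\text{and}\qquad 1+\frac{\delta(3+\varepsilon/\sqrt m)}{4D}.
\]
The first is positive by hypothesis, and the second because $\delta>-D$. Fix a closed $L^2$ ball $\mathcal S$ of antiperiodic inputs, centred at $d^0$, on which both coefficients stay bounded away from zero. In particular $0\notin\mathcal S$.

\medskip
\textbf{Step 2: tuning the controller.} For $d\in\mathcal S$, let $\eta>0$ be the ratio of the first coefficient to the second. Then $r_1-\eta r_2$ equals $q\sin t$ plus harmonics of order at least three, for some real $q$. Fix a large amplitude $R$ and put $\beta=1/(m+\eta-q/R)$, so that $1/2\le\beta(m+\eta)\le2$ on $\mathcal S$. The equation
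\[
\ddot f+\beta(m+\eta)f=\beta(r_1-\eta r_2)
\]
has a unique antiperiodic solution with first harmonic $R\sin t$. Let $\lambda_1,\lambda_2$ be the antiperiodic solutions of
\begin{equation}\label{eq:star}
\dot\lambda_1=r_1-mf,\qquad \dot\lambda_2=\eta(r_2+f).
\end{equation}
Then $\dot f=\beta(\lambda_1-\lambda_2)$, because both sides are antiperiodic and have the same derivative. Uniformly in $t$, in $d\in\mathcal S$ and in large $R$,
\[
f=R\sin t+O(1),\qquad \lambda+\omega=R\,(m,-\eta)\cos t+O(1).
\]

\medskip
\textbf{Step 3: closing the loop.} Define $\Phi(d)_i=h(\lambda_i+\omega_i)$. By the last estimate, $\Phi(d)\to d^0$ in $L^2$ as $R\to\infty$, uniformly on $\mathcal S$. Fix $R$ so that $\Phi(\mathcal S)\subset\mathcal S$. The map $\Phi$ is continuous. Its image is bounded in the Sobolev space $H^1$, and hence is relatively compact in $L^2$. Schauder's theorem gives a fixed point.

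With the values of $\eta$ and $\beta$ at this fixed point, take $T_{ii}=1$ at the hub, $T_{ii}=1/\eta$ at the leaves, and $X=\beta I/(nb^2)$. Choose symmetric thermal limits larger than $\max|f|$. Then $\phi_1=mf/(nb)$, $\phi_2=-f/(nb)$, $\pi=0$ and $\rho^\pm=0$ satisfy their equations in \eqref{eq:control}, and \eqref{eq:star} is \eqref{eq:lambda2}. This solution is nonzero and antiperiodic, so it is not constant.
\end{IEEEproof}

\section{Numerical Illustration}

Let $D=15$, and let the slopes lie in $[1,49]$. Condition \eqref{eq:old} gives $9<a<25$. The exact range \eqref{eq:range} is $6.25<a<36$.

At $a=36$ the failure can be checked by hand. Take two buses in one area, with $h_1(y)=y$, $h_2(y)=49y$, $P^{in}=0$ and slack thermal limits. Let $B=48$, $M=24I$, $T=\frac{21}4I$ and $X=\frac7{3072}I$. With $t'=\sqrt2\,t$, the closed loop has the solution
\begin{gather*}
\omega_1=\cos t',\qquad \omega_2=-\tfrac1{\sqrt2}\sin t',\qquad \lambda_1=8\omega_1,\qquad \lambda_2=-\tfrac{16}7\omega_2,\\
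P=24\sqrt2\sin t'-24\cos t',\qquad B(\phi_1-\phi_2)=12\cos t'+42\sqrt2\sin t',\qquad \phi_2=-\phi_1 .
\end{gather*}

\section{Concluding remarks}

Condition \eqref{eq:quad} describes exactly the damping errors under which optimal load-side control converges on all networks and for all gains. The necessity statements concern guarantees that are uniform in the inertias and gains, as those of \cite{MZL} are. A particular tuning may converge outside this region, which is consistent with the simulations reported there.

Saturating loads admit no uniform margin, but each instance has a positive one. For identical buses with an even cost and $d^*=0$, the worst-case relative margin on $n\ge6$ buses lies between $1/(4n^{3/2})$ and $4/(\sqrt{n-1}-1)$. We have not determined its exact order in $n$.

\appendix

\subsection{Proof of Lemma \ref{lem:opt}}
\begin{IEEEproof}
At an equilibrium $C^T\omega=0$, so $\omega$ is a multiple of $\one$. Summing the rows of \eqref{eq:lambda} gives $\one^TA\omega=0$, and hence $\omega=0$. It follows that $CP=P^{in}-d=L\phi$, so $P=BC^T\phi$. The remaining equilibrium equations are $c_i'(d_i)=\lambda_i$, the constraints \eqref{eq:constraints}, complementary slackness for $\rho^\pm$, and $L\lambda=LE^T\pi+CB(\rho^+-\rho^-)$. These are the KKT conditions of OLC with $\theta=\phi$. Conversely, every KKT point gives an equilibrium.

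By Assumptions \ref{as:cost} and \ref{as:feas}, OLC has a unique minimizer $d^*\in\prod_i\mathcal D_i$, and $d^*$ determines $P^*$. Multipliers exist because the constraints are affine.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:energy}}
\begin{IEEEproof}
From \eqref{eq:swing}, $\dot U_{\rm ph}=\omega^T(-\tilde d-D\omega-C\tilde P)+\tilde P^TC^T\omega$, which is the first claim.

Where the projection changes an entry of $BC^T\phi-\overline P$, that entry is negative and $\tilde\rho^+_e\le0$. Complementary slackness gives $\tilde\rho^{+T}(P^*-\overline P)\le0$. Hence
\[
\tilde\rho^{+T}[BC^T\phi-\overline P]^+_{\rho^+}\le\tilde\rho^{+T}(BC^T\phi-\overline P)\le\tilde\rho^{+T}BC^T\tilde\phi .
\]
In the same way, the term in $\rho^-$ is at most $-\tilde\rho^{-T}BC^T\tilde\phi$. Therefore
\begin{align*}
\dot U_{\rm c}\le{}&\tilde\lambda^T(-\tilde d+\Delta\omega-L\tilde\phi)+\tilde\phi^T\big(L\tilde\lambda-LE^T\tilde\pi-CB(\tilde\rho^+-\tilde\rho^-)\big)\\
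&+\tilde\pi^TEL\tilde\phi+(\tilde\rho^+-\tilde\rho^-)^TBC^T\tilde\phi,
\end{align*}
and all terms that contain $\tilde\phi$ cancel.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:conv}}
\begin{IEEEproof}
A bounded solution is Lipschitz in $t$. So are $\omega$ and $d$, and hence so are $M\dot\omega$, $\dot\lambda$ and $\dot\phi$. Barbalat's lemma, applied to $\int_0^t(|\omega|^2+|\tilde\lambda|^2)$, gives $\omega\to0$ and $\lambda\to\lambda^*$. Thus $d\to d^*$. A second application gives $M\dot\omega\to0$ and $\dot\lambda\to0$. By \eqref{eq:swing} and \eqref{eq:lambda2}, $C\tilde P\to0$ and $L\tilde\phi\to0$. So both $P$ and $BC^T\phi$ tend to $P^*$. Since $\one^TX^{-1}\phi$ is constant, $\phi$ converges, and then $\dot\phi\to0$.

If a limit is slack at $P^*$, its multiplier eventually decreases at a rate bounded away from zero until it vanishes, and it stays zero afterwards. Thus any cluster point $\hat z$ of the solution satisfies all the equilibrium equations.

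Centre $V_1$ at $\hat z$. This does not change $\tilde\lambda$, because $\lambda^*$ is unique. Since $(\omega+\tilde\lambda)^T\tilde d\ge0$, Lemma~\ref{lem:energy} gives $\dot V_1\le|\tilde\lambda^T\Delta\omega|$, which is integrable. Together with $\liminf V_1=0$, this gives $V_1\to0$.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:det}}
\begin{IEEEproof}
For invertible $Y_1$, the determinant equals $\det Y_1\det(Y_2-w^2\Gamma Y_1^{-1}\Gamma)$. The $2\times2$ identity $\det(R+S)=\det R+\tr((\adj R)S)+\det S$ gives \eqref{eq:det}. The singular case follows by continuity. For the matrices of two triples, $\det Y_i=\kappa_i^2\alpha_i^2$ and
\[
\tau(Y_1,Y_2)=\kappa_1\kappa_2\big[u^2+\gamma_1^2\gamma_2^2v^2+(\gamma_1^2+\gamma_2^2-\alpha_1^2-\alpha_2^2)uv\big].
\]
On the curve \eqref{eq:curve}, $2u^2v^2=2\varepsilon\kappa_1\kappa_2\alpha_1\alpha_2uv$. Adding this and completing the square gives \eqref{eq:square}.
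\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:mode}}
\begin{IEEEproof}
Let $I_1=\{1,2\}$ and $I_2=\N\setminus I_1$. Every proper principal submatrix of $G$ is positive definite. Define
\[
G(\mu)=G_{I_1I_1}+G_{I_1I_2}(\mu I-G_{I_2I_2})^{-1}G_{I_2I_1},
\]
with $G(\mu)=G$ if $n=2$. The Schur complement $G(0)$ is symmetric and its kernel is spanned by $(1,1)$, so $G(0)_{12}\ne0$. The rational function $G(\mu)_{12}$ is therefore nonzero for all large $\mu$.

For such $\mu$, let $x'_{I_1}=x_{I_1}$ and $x'_{I_2}=(\mu I-G_{I_2I_2})^{-1}G_{I_2I_1}x_{I_1}$. Put $W_{ii}=\mu$ for $i\in I_2$ and $W_{ii}=(G(\mu)x_{I_1})_i/x_i$ for $i\in I_1$. Then $(W-G)x'=0$. The kernel is one-dimensional, because the $2\times2$ Schur complement $W_{I_1I_1}-G(\mu)$ is nonzero. As $\mu\to\infty$, we have $x'\to x$ and $W_{ii}\to G_{ii}+G_{12}x_1x_2/x_i^2>0$ for $i=1,2$.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:gain}}
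\begin{IEEEproof}
With zero input, $\dot U_{\rm ph}=-\omega^TD\omega$, and $\omega\equiv0$ forces $\tilde P=0$. LaSalle's principle gives asymptotic stability, which is exponential by linearity.

The transfer matrix $\hat H(s)=(sM+D+L/s)^{-1}$ is symmetric, so it suffices to treat rows. For imaginary $s\neq0$ and $\omega=\hat H(s)f$, we have $\re(\bar\omega^Tf)\ge D_{\min}|\omega|^2$. This says that
\[
\big\|\hat H(s)-I/(2D_{\min})\big\|\le1/(2D_{\min}).
\]

Let $H_i(t)$ be row $i$ of the impulse response without its feedthrough. The Hankel operator with kernel $H_i(t+t')$ on $L^2(0,\infty)$ maps past inputs to the future of $\omega_i$. Constant terms of $\hat H$ do not affect it, so its norm is at most $1/(2D_{\min})$ by Parseval's identity. Its rank is at most the state dimension, which is at most $2n-1$.

Following \cite{GCP}, write its singular value decomposition as $H_i(t+t')=\sum_ks_ku_k(t)v_k(t')^T$, where $u_k,v_k$ are continuous and have unit $L^2$ norm. Setting $t'=t$ and using the Cauchy--Schwarz inequality,
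\[
\int_0^\infty|H_i(t)|\,dt=2\int_0^\infty|H_i(2t)|\,dt\le2\sum_ks_k\le\frac{2n-1}{D_{\min}} .
\]
The feedthrough is diagonal, with entries $0$ or $1/D_i$. Hence
\[
\sum_j\mu_{ij}\le\frac{\sqrt n\,(2n-1)+1}{D_{\min}}\le\frac{2n^{3/2}}{D_{\min}} .
\]
\end{IEEEproof}

\begin{thebibliography}{16}

\bibitem{ZTLL} C.~Zhao, U.~Topcu, N.~Li, and S.~Low, ``Design and stability of load-side primary frequency control in power systems,'' \emph{IEEE Trans. Autom. Control}, vol.~59, no.~5, 2014.

\bibitem{LZC} N.~Li, C.~Zhao, and L.~Chen, ``Connecting automatic generation control and economic dispatch from an optimization view,'' \emph{IEEE Trans. Control Netw. Syst.}, vol.~3, no.~3, pp.~254--264, 2016.

\bibitem{MZL} E.~Mallada, C.~Zhao, and S.~Low, ``Optimal load-side control for frequency regulation in smart grids,'' \emph{IEEE Trans. Autom. Control}, vol.~62, no.~12, pp.~6294--6309, 2017. Numbering follows arXiv:1410.2931.

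\bibitem{CZL} X.~Chen, C.~Zhao, and N.~Li, ``Distributed automatic load-frequency control with optimality in power systems,'' arXiv:1811.00892.

\bibitem{Qin} X.~Qin, X.~Zhang, X.~Shen, Y.~Xu, M.~Shahidehpour, and H.~Sun, ``Distributed optimal frequency control for integrated energy systems with electricity and heat,'' arXiv:1911.11398.

\bibitem{WLCC} Y.~Wang, S.~Liu, X.~Cao, and M.-Y.~Chow, ``An operator splitting scheme for distributed optimal load-side frequency control with nonsmooth cost functions,'' arXiv:2311.11681.

\bibitem{KMDL} A.~Kasis, N.~Monshizadeh, E.~Devane, and I.~Lestas, ``Stability and optimality of distributed secondary frequency control schemes in power networks,'' arXiv:1703.00532.

\bibitem{PM} R.~Pates and E.~Mallada, ``Robust scale-free synthesis for frequency control in power systems,'' arXiv:1804.00729.

\bibitem{SM} J.~W. Simpson-Porco and N.~Monshizadeh, ``Diagonal stability of systems with rank-1 interconnections and application to automatic generation control in power systems,'' arXiv:2105.09912.

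\bibitem{FP} D.~Feijer and F.~Paganini, ``Stability of primal-dual gradient dynamics and applications to network optimization,'' \emph{Automatica}, vol.~46, no.~12, 2010.

\bibitem{Llew} F.~B. Llewellyn, ``Some fundamental properties of transmission systems,'' \emph{Proc. IRE}, vol.~40, no.~3, 1952.

\bibitem{KvdS} S.~Z. Khong and A.~van der Schaft, ``The converse of the passivity and small-gain theorems for input-output maps,'' arXiv:1707.00148.

\bibitem{ZF} G.~Zames and P.~L. Falb, ``Stability conditions for systems with monotone and slope-restricted nonlinearities,'' \emph{SIAM J. Control}, vol.~6, no.~1, 1968.

\bibitem{GCP} K.~Glover, R.~F. Curtain, and J.~R. Partington, ``Realisation and approximation of linear infinite-dimensional systems with error bounds,'' \emph{SIAM J. Control Optim.}, vol.~26, no.~4, 1988.

\bibitem{Khalil} H.~K. Khalil, \emph{Nonlinear Systems}, 3rd~ed. Prentice Hall, 2002.

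\bibitem{NZ} A.~Nagurney and D.~Zhang, \emph{Projected Dynamical Systems and Variational Inequalities with Applications}. Kluwer, 1996.

\end{thebibliography}

\end{document}
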